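\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rng}{\operatorname{Rng}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ah}{A_{\overline{h}}}
\newcommand{\vp}{\varphi}

\title[A short proof of a theorem of Hartmann and Ross]
{A short proof of the Hartmann--Ross theorem on boundary values in range spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hartmann and Ross determined, for a Blaschke product, the points of the unit circle at which all functions in the range of a co-analytic truncated Toeplitz operator have non-tangential limits. Their proof passes through a resolvent lemma, an interpolation problem and a long residue computation. We give a proof of a few lines, based on the remainder formula for Taylor series and Abel's limit theorem. Multiple zeros need no separate treatment, and the Taylor series themselves turn out to converge at the point. The argument also applies to unbounded operators and, with a different basis, to arbitrary inner functions.
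\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disk, $\T$ for its boundary, and $H^2\subset L^2(\T)$ for the Hardy space. Each inner function $I$ determines a model space $K_I=H^2\ominus IH^2$. The orthogonal projections of $L^2(\T)$ onto $H^2$ and $K_I$ are denoted by $P_+$ and $P_I$. A function in $H^2$ need not have a limit at a prescribed point of $\T$, but it can happen that all functions in $K_I$ do. Ahern and Clark found out exactly when.

\begin{theorem}[\cite{AC70}]\label{AC}
Let $I$ be an inner function with zeros $\{\lambda_n\}$ and singular measure $\mu$. All functions in $K_I$ have finite non-tangential limits at $\zeta\in\T$ if and only if
\[
 \sum_{n}\frac{1-|\lambda_n|^2}{|\zeta-\lambda_n|^2}+\int_{\T}\frac{d\mu(\xi)}{|\zeta-\xi|^2}<\infty .
\]
\end{theorem}

Hartmann and Ross \cite{HR12} asked the same question for the range of a co-analytic truncated Toeplitz operator. For $h\in H^2$ this operator is defined by
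\[
 \Ah f=P_I(\overline{h}f),\qquad f\in K_I\cap H^\infty .
\]
It is called bounded if it extends continuously to $K_I$, and the extension keeps the same name (see \cite{Sa07}).

Suppose that $I$ is a Blaschke product with zeros $\{\lambda_n\}_{n\ge1}$, listed with multiplicity. Put $B_0=1$ and
\[
 B_n(z)=\prod_{k=1}^{n}\frac{z-\lambda_k}{1-\overline{\lambda_k}z},\qquad
 \gamma_n(z)=\frac{\sqrt{1-|\lambda_n|^2}}{1-\overline{\lambda_n}z}\,B_{n-1}(z).
\]
The $\gamma_n$ form the Takenaka--Malmquist--Walsh orthonormal basis of $K_I$. Each $\Ah\gamma_n$ is rational with no poles in the closed disk (Lemma \ref{inv}), so it has a value at every point of $\T$. The purpose of this note is a short proof of the following theorem.

\begin{theorem}\label{main}
Let $I$ be a Blaschke product, let $h\in H^2$ be such that $\Ah$ is bounded on $K_I$, and let $\zeta\in\T$. The following are equivalent:
\begin{enumerate}
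\item Each function in $\Rng\Ah$ has a finite non-tangential limit at $\zeta$.
\item $\displaystyle\sum_{n\ge1}|(\Ah\gamma_n)(\zeta)|^2<\infty$.
\item The Taylor series of each function in $\Rng\Ah$ converges at $\zeta$.
\end{enumerate}
When these hold, the limit of $\Ah f$ at $\zeta$ is $\langle f,u\rangle$ for every $f\in K_I$, where
\begin{equation}\label{u}
 u=\sum_{n\ge1}\overline{(\Ah\gamma_n)(\zeta)}\,\gamma_n .
\end{equation}
\end{theorem}

The equivalence of (1) and (2), with the formula for the limit, is the main result of \cite{HR12}. Condition (3) is a by-product of our proof. For $h=1$ the series in (2) is the one in Theorem \ref{AC}.

The difficulty lies in the sufficiency of (2). To our knowledge the only proof so far is the original one. It uses a lemma of Ahern and Clark on resolvents of contractions to reduce (1) to an interpolation problem on the zeros of $I$. It then computes $(\Ah\gamma_n)(\zeta)$ by residues and verifies that \eqref{u} solves the problem, first for simple zeros and then, by a much longer calculation, for multiple ones. Our proof omits all of these steps. It rests on the fact that the \emph{linear span} of the $\gamma_n$ is invariant under the backward shift, and the numbers $(\Ah\gamma_n)(\zeta)$ are never computed.

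The closest earlier argument is also due to Hartmann and Ross. In \cite[proof of Theorem 4.1]{HR13} they show that if the reproducing kernels of $K_I$ are norm bounded in a Stolz angle at $\zeta$, then the Taylor series of each $f\in K_I$ converges at $\zeta$. They do so by pairing the backward shifts of $f$, which tend to zero, with a weak limit of kernels. We use the same device. (Backward shifts also serve as Taylor remainders in the work of Beise and M\"uller \cite{BM}.) Our observation is that neither a bound on kernels nor a weak limit is needed, because the device works directly with the vector \eqref{u}.

This matters because a bound on kernels is not easy to read off from (2). When $h=1$ it follows term by term from $|\gamma_n(\lambda)|\le C|\gamma_n(\zeta)|$, valid in each Stolz angle. For general $h$ there is no such estimate, since $\Ah\gamma_n$ can vanish at $\zeta$ without vanishing identically. Other developments of Theorem \ref{AC} include an abstract version, proved with the resolvent lemma, by Fricain, Hartmann and Ross \cite{FHR}, and versions for general approach regions by Duan, Li and Mashreghi \cite{DLM} and by Luo and Malman \cite{LM}.

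The second theorem of \cite{HR12} concerns interpolating sequences, and we recover it as well.

\begin{theorem}[\cite{HR12}]\label{interp}
In the setting of Theorem \ref{main}, suppose that $\{\lambda_n\}_{n\ge1}$ is an interpolating sequence. Then conditions (1)--(3) are equivalent to
\[
 \sum_{n\ge1}(1-|\lambda_n|^2)\frac{|h(\lambda_n)|^2}{|\zeta-\lambda_n|^2}<\infty .
\]
\end{theorem}

Section \ref{S2} recalls three standard facts, with proofs, and Section \ref{S3} proves the two theorems. Section \ref{S4}, which is not needed for them, treats unbounded operators and general inner functions.

\section{Preliminaries}\label{S2}

Let $S^*g=(g-g(0))/z$ be the backward shift, and let $\widehat g(j)$ be the $j$-th Taylor coefficient of $g$. For $g$ analytic in $\D$ and $N\ge1$,
\begin{equation}\label{taylor}
 \sum_{j<N}\widehat g(j)z^j=g(z)-z^N(S^{*N}g)(z).
\end{equation}
For $g\in H^2$ we have $\|S^{*N}g\|^2=\sum_{j\ge N}|\widehat g(j)|^2\to0$.

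Let $I$ be a Blaschke product, and recall why the $\gamma_n$ form a basis \cite{Nik}. The functions in $H^2$ that vanish at $\lambda_n$ have as orthogonal complement the multiples of $1/(1-\overline{\lambda_n}z)$. So $\gamma_n$ is a unit vector spanning $B_{n-1}H^2\ominus B_nH^2$, and $\gamma_1,\dots,\gamma_n$ is an orthonormal basis of $K_{B_n}\subset K_I$. A function in $K_I$ orthogonal to all the $\gamma_n$ is divisible by every $B_n$, hence by $I$, and is therefore zero. Thus
\[
 \cR:=\operatorname{span}\{\gamma_n:n\ge1\}=\bigcup_{n\ge1}K_{B_n}
\]
is dense in $K_I$. Its elements are rational functions with no poles in the closed disk.

\begin{lemma}\label{inv}
For every $h\in H^2$, the operators $\Ah$ and $S^*$ map $\cR$ into itself and commute on $\cR$. Moreover,
\begin{equation}\label{coef}
 \widehat{\Ah f}(j)=\langle f,z^jh\rangle,\qquad f\in\cR,\ j\ge0 .
\end{equation}
\end{lemma}

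\begin{proof}
Let $f\in K_{B_n}$. Since $\langle\overline hf,z^jB_n\rangle=\langle f,B_nz^jh\rangle=0$ for all $j\ge0$, the function $P_+(\overline hf)$ lies in $K_{B_n}\subset K_I$. Hence $\Ah f=P_+(\overline hf)\in\cR$, and \eqref{coef} follows. The case $h=z$ gives $S^*f\in\cR$. By \eqref{coef}, the $j$-th coefficients of $\Ah S^*f$ and $S^*\Ah f$ both equal $\langle f,z^{j+1}h\rangle$.
\end{proof}

\begin{lemma}[Abel's limit theorem]\label{abel}
If the power series $g(z)=\sum_{j\ge0}a_jz^j$ converges at $\zeta\in\T$, then $g$ has the non-tangential limit $\sum_{j\ge0}a_j\zeta^j$ at $\zeta$.
\end{lemma}

\begin{proof}
Put $t_N=\sum_{j\ge N}a_j\zeta^j$, so that $t_N\to0$. For $\lambda\in\D$ and $w=\overline\zeta\lambda$, summation by parts gives $g(\lambda)-t_0=(w-1)\sum_{N\ge1}t_Nw^{N-1}$. Hence, for every $M$,
\[
 |g(\lambda)-t_0|\le|\zeta-\lambda|\sum_{N=1}^{M}|t_N|+\frac{|\zeta-\lambda|}{1-|\lambda|}\sup_{N>M}|t_N| .
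\]
The quotient is bounded in each Stolz angle. Let $\lambda\to\zeta$ in such an angle, and then let $M\to\infty$.
\end{proof}

\section{The main results}\label{S3}

\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2). The bounded functionals $f\mapsto(\Ah f)(r\zeta)$ converge pointwise on $K_I$ as $r\to1^-$. By the Banach--Steinhaus theorem their limit is a bounded functional, so its values $(\Ah\gamma_n)(\zeta)$ on the orthonormal basis are square summable.

(2) $\Rightarrow$ (3). Define $u\in K_I$ by \eqref{u}. By linearity, $(\Ah f)(\zeta)=\langle f,u\rangle$ for all $f\in\cR$. Fix $N\ge1$ and $f\in\cR$. By Lemma \ref{inv} we have $S^{*N}f\in\cR$ and $S^{*N}\Ah f=\Ah S^{*N}f$. So \eqref{taylor}, applied to the rational function $g=\Ah f$ at $z=\zeta$, reads
\begin{equation}\label{key}
 \sum_{j<N}\widehat{\Ah f}(j)\,\zeta^j=\langle f,u\rangle-\zeta^N\langle S^{*N}f,u\rangle .
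\end{equation}
Both sides are continuous in $f$ and $\cR$ is dense, so \eqref{key} holds for every $f\in K_I$. Since $\|S^{*N}f\|\to0$, the Taylor series of $\Ah f$ converges at $\zeta$ to $\langle f,u\rangle$.

(3) $\Rightarrow$ (1). This is Lemma \ref{abel}, which also identifies the limit as $\langle f,u\rangle$.
\end{proof}

\begin{remark}\label{rem}
The interpolation property of $u$, whose verification takes up most of the proof in \cite{HR12}, is the case $N=1$ of \eqref{key}. Indeed, \eqref{coef} extends to all $f\in K_I$ by continuity, so this case says that $\langle f,h\rangle=\langle f,(1-\overline\zeta z)u\rangle$ for $f\in K_I$. In other words,
\begin{equation}\label{ip}
 h-(1-\overline\zeta z)u\in IH^2 .
\end{equation}
Conversely, suppose that some $u\in H^2$ satisfies \eqref{ip}. For $f\in K_I$ we may then replace $h$ by $(1-\overline\zeta z)u$ in \eqref{coef}. The left side of \eqref{key} telescopes to the right side, and (3) follows.
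\end{remark}

\begin{proof}[Proof of Theorem \ref{interp}]
We conclude as in \cite{HR12}. The zeros are simple, so by Remark \ref{rem} conditions (1)--(3) hold exactly when some $u\in H^2$ satisfies
\[
 u(\lambda_n)=\frac{h(\lambda_n)}{1-\overline\zeta\lambda_n},\qquad n\ge1 .
\]
By the theorem of Shapiro and Shields \cite{SS}, the restrictions of $H^2$ functions to an interpolating sequence $\{\lambda_n\}$ are precisely the sequences $\{w_n\}$ with $\sum_n(1-|\lambda_n|^2)|w_n|^2<\infty$. This gives the stated condition.
\end{proof}

\section{Unbounded operators and general inner functions}\label{S4}

Now let $I$ be any nonconstant inner function and let $h\in H^2$ be arbitrary. Following \cite[Section 5]{HR12}, we associate with $f\in K_I$ the analytic function
\[
 f_h(\lambda)=\Big\langle f,\frac{h}{1-\overline\lambda z}\Big\rangle=\sum_{j\ge0}\langle f,z^jh\rangle\lambda^j,\qquad\lambda\in\D .
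\]
Its values and its Taylor coefficients depend continuously on $f$, and $(S^*f)_h=S^*(f_h)$. The computation in Lemma \ref{inv}, with $I$ in place of $B_n$, shows that $f_h=\Ah f$ for $f\in K_I\cap H^\infty$. If $\Ah$ is bounded, this equality extends to all of $K_I$.

It is asked in \cite[Section 6]{HR12} whether another orthonormal basis can take over the role of the $\gamma_n$ when $I$ has a singular factor; see also \cite[Section 11]{GR}. The proof above shows what to require of such a basis.

\begin{theorem}\label{general}
Let $\zeta\in\T$, and let $\{\vp_n\}$ be an orthonormal basis of $K_I$ such that
\begin{enumerate}
\item[(a)] the linear span of the $\vp_n$ is invariant under $S^*$;
\item[(b)] each $(\vp_n)_h$ has a finite radial limit $c_n$ at $\zeta$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item For each $f\in K_I$, the function $f_h$ has a finite non-tangential limit at $\zeta$.
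\item $\sum_n|c_n|^2<\infty$.
\item For each $f\in K_I$, the Taylor series of $f_h$ converges at $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (1) are proved as before. Assume (2) and put $u=\sum_n\overline{c_n}\vp_n$. For $f$ in the span of the $\vp_n$, the functions $f_h$ and $S^{*N}(f_h)=(S^{*N}f)_h$ have radial limits $\langle f,u\rangle$ and $\langle S^{*N}f,u\rangle$ at $\zeta$. Take $g=f_h$ and $z=r\zeta$ in \eqref{taylor}, and let $r\to1^-$. This gives \eqref{key} with $f_h$ in place of $\Ah f$. The identity extends to $K_I$ by continuity, and (3) follows on letting $N\to\infty$.
\end{proof}

For a Blaschke product the $\gamma_n$ satisfy (a) and (b), by Lemma \ref{inv}. So Theorem \ref{main} holds for every $h\in H^2$ if $\Ah f$ is read as $f_h$. The sufficiency half of this statement was noted in \cite[Section 5]{HR12}. For general $I$ a suitable basis always exists, although the one below depends on $\zeta$ and is less explicit than $\{\gamma_n\}$.

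\begin{proposition}\label{basis}
Apply the Gram--Schmidt process, discarding dependent vectors, to
\[
 \psi_n=(\Id-\zeta S^*)S^{*n}I,\qquad n\ge1 .
\]
The result is an orthonormal basis of $K_I$ that satisfies {\rm(a)}, and satisfies {\rm(b)} for every $h\in H^2$.
\end{proposition}

\begin{proof}
For $n\ge1$ and $g\in H^2$ we have $\langle S^{*n}I,Ig\rangle=\langle1,z^ng\rangle=0$, so $\psi_n\in K_I$. Property (a) holds because $S^*\psi_n=\psi_{n+1}$.

For (b), put $a_j=\langle S^{*j}I,h\rangle$, which tends to $0$. The Taylor series of $(\psi_n)_h$ at $\zeta$ is $\sum_{j\ge0}(a_{n+j}-\zeta a_{n+j+1})\zeta^j$. It telescopes to $a_n$, and Lemma \ref{abel} applies.

Finally, let $f\in K_I$ be orthogonal to all the $\psi_n$. The numbers $d_n=\langle S^{*n}I,f\rangle$, $n\ge1$, satisfy $d_n=\zeta d_{n+1}$ and tend to $0$, so they all vanish. Their conjugates are the Fourier coefficients of $\overline If$ of negative index. Hence $f\in IH^2\cap K_I=\{0\}$.
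\end{proof}

\begin{remark}
Hypothesis (a) cannot be omitted. Take $h=1$, and choose $I$ and $\zeta$ for which the condition of Theorem \ref{AC} fails. By Theorem \ref{general}, the functional $f\mapsto f(\zeta)$ is unbounded on the span of the $\psi_n$. Its kernel is therefore dense in $K_I$ and contains an orthonormal basis of $K_I$. For this basis every $c_n$ is zero, yet some function in $K_I$ has no finite non-tangential limit at $\zeta$.
\end{remark}

\end{document}
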